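\documentclass[letterpaper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[The Relative Volume of Poincar\'e-Einstein Manifolds]{A Maximum Principle Proof of the Relative Volume Inequality for Poincar\'e-Einstein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Wang and Zhou: if a Poincar\'e-Einstein manifold $(X^{n+1},g_+)$ has conformal infinity $(M,[\hat g])$ of nonnegative Yamabe type, then for each $\gamma\in(0,1)$ the volume ratios of its geodesic spheres and balls to the hyperbolic ones are at least
$$
\left(\frac{Y_{2\gamma}(M,[\hat g])}{Y_{2\gamma}(\mathbb S^n,[g_{\mathbb S}])}\right)^{\frac n{2\gamma}}.
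$$
We compare a positive solution of the Poisson equation with the radial hyperbolic solution at one point of each geodesic sphere. No energy estimate and no information on the structure of the cut locus is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\overline X^{n+1}$, $n\geq2$, be a connected compact smooth manifold with interior $X$ and boundary $M$. A complete metric $g_+$ on $X$ is \textit{Poincar\'e-Einstein} if
$$
Ric_{g_+}=-ng_+
$$
and $\rho^2g_+$ extends to a smooth metric on $\overline X$ for some smooth boundary defining function $\rho$. The metrics $\hat g$ induced on $M$ in this way form the \textit{conformal infinity} $(M,[\hat g])$.

Fix $p\in X$ and put $t=dist_{g_+}(\cdot,p)$. Write $B_t(p)$, $\Gamma_t(p)$ for the geodesic ball and sphere of radius $t$, and $B_t(0)$, $\Gamma_t(0)$ for those of the hyperbolic space $(\mathbb H^{n+1},g_{\mathbb H})$. By the Bishop-Gromov theorem, the two ratios below are nonincreasing in $t$, tend to $1$ as $t\to0$, and have a common limit $\mathcal A$ as $t\to\infty$, with
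\begin{equation}\label{eq.BG}
\mathcal A\leq\frac{V(\Gamma_t(p),g_+)}{V(\Gamma_t(0),g_{\mathbb H})}
\leq\frac{V(B_t(p),g_+)}{V(B_t(0),g_{\mathbb H})}\leq1 .
\end{equation}
Dutta-Javaheri and Li-Qing-Shi bounded $\mathcal A$ from below by the classical Yamabe constant $Y_2$. In our setting their result reads as follows.

\begin{theorem}[\cite{DJ,LQS}]\label{thm.LQS}
If $n\geq3$ and $Y_2(M,[\hat g])>0$, then
$$
\left(\frac{Y_2(M,[\hat g])}{Y_2(\mathbb S^n,[g_{\mathbb S}])}\right)^{\frac n2}\leq\mathcal A .
$$
\end{theorem}

Wang and Zhou \cite{WZ} found the fractional analogue. To state it we recall the standard facts of scattering theory, which are all that we use from that subject. From now on the conformal infinity is of nonnegative Yamabe type, and
$$
\gamma\in(0,1),\qquad s=\frac n2+\gamma,\qquad \lambda=s(n-s)=\frac{n^2}4-\gamma^2>0 .
$$
Lee's theorem \cite{Le} gives
\begin{equation}\label{eq.Lee}
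\mathrm{Spec}(-\Delta_+)\subset\left[\tfrac{n^2}{4},\infty\right).
\end{equation}
Each representative $\hat g$ has a \textit{geodesic defining function} $x$, for which $g_+=x^{-2}(dx^2+g_x)$ on a collar of $M$ and $g_x=\hat g+O(x^2)$. We extend $x$ smoothly and positively to $X$. By \cite{MM,GZ}, for each $f\in C^\infty(M)$ there is a unique solution $u_f$ of
\begin{equation}\label{eq.Poisson}
\Delta_+u_f+\lambda u_f=0,\qquad u_f=x^{n-s}F+x^sG,\qquad F,G\in C^\infty(\overline X),\quad F=f+O(x^2).
\end{equation}
The \textit{fractional GJMS operator} is
$$
Pf=P^{\hat g}_{2\gamma}f=d_\gamma\, G|_M,\qquad d_\gamma=2^{2\gamma}\frac{\Gamma(\gamma)}{\Gamma(-\gamma)}<0 .
$$
It is a self-adjoint, conformally covariant pseudodifferential operator with principal symbol $|\xi|^{2\gamma}_{\hat g}$; see \cite{JS,GZ}. The \textit{fractional Yamabe constant} is the conformal invariant
$$
Y_{2\gamma}(M,[\hat g])=\inf_{0<f\in C^\infty(M)}
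\frac{\int_MfPf\,dV_{\hat g}}{\big(\int_Mf^{\frac{2n}{n-2\gamma}}dV_{\hat g}\big)^{\frac{n-2\gamma}n}} .
$$
For the round sphere, viewed as the boundary of $\mathbb H^{n+1}$, one has \cite{Be}
\begin{equation}\label{eq.sphere}
P^{g_{\mathbb S}}_{2\gamma}1=\Lambda_\gamma:=\frac{\Gamma(\frac n2+\gamma)}{\Gamma(\frac n2-\gamma)},\qquad
Y_{2\gamma}(\mathbb S^n,[g_{\mathbb S}])=\Lambda_\gamma|\mathbb S^n|^{\frac{2\gamma}n}.
\end{equation}

The purpose of this paper is to give a simple proof of the following theorem.

\begin{theorem}[\cite{WZ}]\label{thm.main}
Let $(X^{n+1},g_+)$ be a Poincar\'e-Einstein manifold whose conformal infinity is of nonnegative Yamabe type. For all $p\in X$, $\gamma\in(0,1)$ and $0\leq t\leq\infty$,
$$
\left(\frac{Y_{2\gamma}(M,[\hat g])}{Y_{2\gamma}(\mathbb S^n,[g_{\mathbb S}])}\right)^{\frac n{2\gamma}}
\leq\frac{V(\Gamma_t(p),g_+)}{V(\Gamma_t(0),g_{\mathbb H})}
\leq\frac{V(B_t(p),g_+)}{V(B_t(0),g_{\mathbb H})}\leq1,
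$$
where the ratios at $t=0$ and $t=\infty$ are understood as limits.
\end{theorem}

The power on the left makes sense because $Y_{2\gamma}(M,[\hat g])\geq0$; see \cite[Theorem 1.2]{GuQ} and the comment after \cite[Theorem 1.2]{WZ}. Our argument does not use this sign. In view of \eqref{eq.BG}, what we have to prove is
\begin{equation}\label{eq.goal}
Y_{2\gamma}(M,[\hat g])\leq\mathcal A^{\frac{2\gamma}n}\,Y_{2\gamma}(\mathbb S^n,[g_{\mathbb S}]).
\end{equation}
We deduce it from a pointwise statement.

\begin{theorem}\label{thm.point}
Under the same assumptions, let $\hat g$ be any representative. Then $\omega=2e^{-t}/x$ extends to a positive continuous function on $\overline X$, and for every positive $f\in C^\infty(M)$ there is a point $y\in M$ with
$$
Pf(y)\leq\Lambda_\gamma\,\omega(y)^{2\gamma}f(y).
$$
\end{theorem}

If $\hat g$ is chosen so that $\omega$ is nearly $1$ on $M$, then Theorem \ref{thm.point} bounds the first eigenvalue of $P$ by nearly $\Lambda_\gamma$, while the volume of $\hat g$ is nearly $\mathcal A|\mathbb S^n|$. H\"older's inequality then gives \eqref{eq.goal}.

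The proof in \cite{WZ} inserts a nonsmooth function of $t$ into the weighted energy of Case-Chang \cite{CC}. It relies on the structure theory of the cut locus, on curvature estimates for two compactifications, and on the convergence of geodesic spheres as Lipschitz graphs. For the classical Yamabe constant with $n=3$, Mazurowski-Wang-Yao-Zhou \cite{MWYZ} recently simplified the argument of \cite{LQS}. They show that $\omega|_M$ is Lipschitz, derive a distributional inequality on $M$ for a power of it, and measure regions instead of spheres. Here we never use $\omega$ as a test function. We therefore need only its continuity, and no trace theory or boundary flux enters.

Several ingredients are borrowed. The transplanted radial solution $\Phi(t)$ is the one used in \cite{WZ}, and our volume estimate is the region comparison of \cite{MWYZ}. The continuity of $\omega$ is due to \cite{DJ,LQS}, and Lemma \ref{lem.sign} and Lemma \ref{lem.Barta} are forms of positivity properties known from \cite{GuQ,GoQ}. We give short direct proofs of all of these. The maximum principle for quotients of solutions is used to estimate fractional $Q$-curvatures in \cite{GuQ,CC,Zh}, and our overall scheme is a version at infinity of the eigenvalue comparisons of Barta \cite{Ba} and Cheng \cite{Ch}. To our knowledge, Theorem \ref{thm.point} and this route to Theorem \ref{thm.main} are new.

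Section \ref{sec.2} reduces upper bounds for $Y_{2\gamma}$ to pointwise bounds for $Pf/f$. Section \ref{sec.3} treats the distance function, and Section \ref{sec.4} the model space. Both theorems are proved in Section \ref{sec.5}. In Section \ref{sec.6} we recover Theorem \ref{thm.LQS} by letting $\gamma\to1$.

\section{Positive Solutions and the Fractional Yamabe Constant}\label{sec.2}

Throughout, $\nabla$, $\langle\cdot,\cdot\rangle$, $|\cdot|$ and integrals over $X$ refer to $g_+$. Integrals and $L^2$ norms on $M$ refer to $\hat g$.

\begin{lemma}\label{lem.sign}
Let $f\in C^\infty(M)$.
\begin{itemize}
\item[(a)] If $f>0$, then $u_f>0$, and with $c_\gamma=-2\gamma/d_\gamma>0$ we have, uniformly as $x\to0$,
\begin{equation}\label{eq.grad}
|\nabla\log u_f|=n-s-c_\gamma x^{2\gamma}\left(\frac{Pf}f+o(1)\right).
\end{equation}
\item[(b)] If $f$ attains its minimum at $y$, then $Pf(y)\leq f(y)\,P1(y)$.
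\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $u_f>0$ near $M$, the function $\zeta=\max\{-u_f,0\}$ has compact support. Testing \eqref{eq.Poisson} with it gives $\int_X|\nabla\zeta|^2=\lambda\int_X\zeta^2$, so $\zeta=0$ by \eqref{eq.Lee}. Thus $u_f\geq0$ is superharmonic, and hence positive.

On the collar, $\log u_f=(n-s)\log x+\log(F+x^{2\gamma}G)$. Since $x\partial_xF=O(x^2)$ and $2\gamma<2$, the quantity $x\partial_x\log u_f$ equals the right side of \eqref{eq.grad}. The derivatives along $M$ contribute only $O(x^2)$ to $|\nabla\log u_f|^2$. As $n-s>0$, \eqref{eq.grad} follows.

(b) Put $h=f-f(y)\geq0$. By (a), $u_h+\epsilon u_1>0$ for all $\epsilon>0$, so $u_h\geq0$. Since $h(y)=0$ and $2\gamma<2$, \eqref{eq.Poisson} gives
$$
0\leq\lim_{x\to0}x^{-s}u_h(x,y)=d_\gamma^{-1}Ph(y).
$$
Hence $Ph(y)\leq0$, which is the claim.
\end{proof}

\begin{lemma}\label{lem.Barta}
Let $K>0$, and suppose that $\min_M(Pf/f)\leq K$ for every positive $f\in C^\infty(M)$. Then
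$$
Y_{2\gamma}(M,[\hat g])\leq K\,V(M,\hat g)^{\frac{2\gamma}n}.
$$
\end{lemma}

\begin{proof}
Being self-adjoint and elliptic of positive order with positive principal symbol, $P$ has a lowest eigenvalue $\mu$, with a smooth eigenfunction $\varphi$. Choose a smooth $h>0$ with $\int_Mh\varphi\neq0$. For $\kappa<\mu$ set $f_\kappa=(P-\kappa)^{-1}h$. By ellipticity, $\kappa\mapsto f_\kappa$ is continuous with values in $C^\infty(M)$. At a minimum point $y$ of $f_\kappa$, Lemma \ref{lem.sign}(b) gives
$$
0<h(y)\leq\big(P1(y)-\kappa\big)\min_Mf_\kappa .
$$
So $\min_Mf_\kappa$ never vanishes, and it is positive when $\kappa<\min_MP1$. Therefore $f_\kappa>0$ for all $\kappa<\mu$.

Since $Pf_\kappa>\kappa f_\kappa$, the hypothesis forces $\kappa<K$. By the Cauchy-Schwarz and H\"older inequalities,
$$
\int_Mf_\kappa Pf_\kappa\leq K\|f_\kappa\|_2^2+\|h\|_2\|f_\kappa\|_2
\leq\left(K+\frac{\|h\|_2}{\|f_\kappa\|_2}\right)V(M,\hat g)^{\frac{2\gamma}n}
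\left(\int_Mf_\kappa^{\frac{2n}{n-2\gamma}}\right)^{\frac{n-2\gamma}n}.
$$
Finally, $\int_Mf_\kappa\varphi=(\mu-\kappa)^{-1}\int_Mh\varphi$ shows that $\|f_\kappa\|_2\to\infty$ as $\kappa\uparrow\mu$. The lemma follows.
\end{proof}

\section{The Distance Function near Infinity}\label{sec.3}

\begin{lemma}\label{lem.omega}
The function $\omega=2e^{-t}/x$ extends to a positive continuous function on $\overline X$.
\end{lemma}

\begin{proof}
Put $v=1/x$ and $\bar g=x^2g_+$. The conformal change formula for the Hessian reads
$$
\nabla^2v=|dx|^2_{\bar g}\,v\,g_+-x^{-2}\bar\nabla^2x .
$$
Since $|dx|_{\bar g}=1$ near $M$, the tensor $\nabla^2v-vg_+$ has bounded $g_+$-norm on $X$. Let $\sigma$ be a unit speed geodesic issuing from $p$, and put $z=(v\circ\sigma)'-v\circ\sigma$. Then
$$
z'+z=\nabla^2v(\sigma',\sigma')-v\circ\sigma
$$
is bounded. Integrating $(e^\tau z(\tau))'$ gives $|z|\leq C$ on $[0,\infty)$, with $C$ independent of $\sigma$.

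Consider a point of the collar at which $t$ is differentiable, and let $\sigma$ be the minimizing geodesic from $p$ to it. At that point $\sigma'=\nabla t$ and $\nabla v=-\partial_x$, so
$$
z=-\partial_xt-\frac1x=\partial_x\log\omega .
$$
Thus the locally Lipschitz function $\log\omega$ satisfies $|\partial_x\log\omega|\leq C$ almost everywhere, and so it is $C$-Lipschitz in $x$. Hence $\log\omega(x,\cdot)$ converges uniformly on $M$ as $x\to0$.
\end{proof}

The only other property of $t$ that we need is the Laplacian comparison theorem $\Delta_+t\leq n\coth t$ in its weak form \cite[Chapter I]{SY}:
\begin{equation}\label{eq.Lap}
-\int_X\langle\nabla t,\nabla\zeta\rangle\leq\int_Xn\coth(t)\,\zeta
\qquad\text{for all compactly supported Lipschitz }\zeta\geq0 .
\end{equation}

\section{The Model Solution on $\mathbb H^{n+1}$}\label{sec.4}

For $g_{\mathbb H}=dt^2+\sinh^2(t)\,g_{\mathbb S}$, the geodesic defining function of $g_{\mathbb S}$ is $2e^{-t}$. By uniqueness, the solution of \eqref{eq.Poisson} with $f=1$ is a radial function $\Phi(t)$. It is positive by Lemma \ref{lem.sign}(a), and it satisfies
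\begin{equation}\label{eq.ODE}
\Phi''+n\coth(t)\,\Phi'+\lambda\Phi=0,\qquad\Phi'(0)=0 .
\end{equation}
Hence $(\sinh^n(t)\,\Phi')'\leq0$, and so $\Phi'\leq0$. Now \eqref{eq.grad} and \eqref{eq.sphere} give
\begin{equation}\label{eq.model}
-\frac{\Phi'(t)}{\Phi(t)}=n-s-c_\gamma(2e^{-t})^{2\gamma}\big(\Lambda_\gamma+o(1)\big)\qquad\text{as }t\to\infty .
\end{equation}

\section{Proof of Theorem \ref{thm.main}}\label{sec.5}

\subsection{Gradient Comparison}

\begin{lemma}\label{lem.touch}
Let $u>0$ solve $\Delta_+u+\lambda u=0$ on $X$. For every $T>0$ there is a point $q_T\in\Gamma_T(p)$ with
$$
|\nabla\log u|(q_T)\geq-\frac{\Phi'(T)}{\Phi(T)} .
$$
\end{lemma}

\begin{proof}
Regard $\psi=\Phi(t)$ as a function on $X$. Since $\Phi'\leq0$, we may replace $\zeta$ by $-\Phi'(t)\zeta$ in \eqref{eq.Lap}. With \eqref{eq.ODE} this yields $\Delta_+\psi+\lambda\psi\geq0$ in the weak sense. So the locally Lipschitz function $w=\psi/u$ satisfies, weakly,
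$$
\mathrm{div}(u^2\nabla w)=u\Delta_+\psi-\psi\Delta_+u\geq0 .
$$
Test this with the function equal to $(w-\max_{\Gamma_T(p)}w)_+$ on $B_T(p)$ and to $0$ elsewhere. That function then has zero gradient, so it vanishes. Thus the maximum of $w$ over $\overline{B_T(p)}$ is attained at some $q_T\in\Gamma_T(p)$.

Let $\sigma:[0,T]\to X$ be a minimizing geodesic from $p$ to $q_T$. The smooth function $\log\Phi(\tau)-\log u(\sigma(\tau))$ is largest at $\tau=T$, so its derivative there is nonnegative. Therefore
\[
-\frac{\Phi'(T)}{\Phi(T)}\leq-\langle\nabla\log u,\sigma'(T)\rangle\leq|\nabla\log u|(q_T).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm.point}}
The first assertion is Lemma \ref{lem.omega}. Given $f>0$, apply Lemma \ref{lem.touch} to $u_f>0$. Along some sequence $T\to\infty$, the points $q_T$ converge in $\overline X$ to a point $y\in M$. Insert \eqref{eq.grad} and \eqref{eq.model} into the inequality of the lemma. The terms $n-s$ cancel, leaving
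$$
x(q_T)^{2\gamma}\left(\frac{Pf(y)}{f(y)}+o(1)\right)\leq(2e^{-T})^{2\gamma}\big(\Lambda_\gamma+o(1)\big).
$$
Since $2e^{-T}/x(q_T)=\omega(q_T)\to\omega(y)$, we obtain $Pf(y)/f(y)\leq\Lambda_\gamma\,\omega(y)^{2\gamma}$. \qed

\subsection{Proof of Theorem \ref{thm.main}}\label{sec.final}
Fix $\epsilon>0$. If $\hat g$ is replaced by $\phi^2\hat g$ with $\phi>0$ smooth, then $x$ is replaced by $\phi x+O(x^2)$, and $\omega|_M$ by $\omega/\phi$. Taking $\phi$ uniformly close to the continuous function $\omega|_M$, we may assume that
\begin{equation}\label{eq.choice}
e^{-\epsilon}<\omega<e^{\epsilon}\qquad\text{on $M$, and hence near $M$}.
\end{equation}
By Theorem \ref{thm.point} and Lemma \ref{lem.Barta},
\begin{equation}\label{eq.Y}
Y_{2\gamma}(M,[\hat g])\leq e^{2\gamma\epsilon}\Lambda_\gamma\,V(M,\hat g)^{\frac{2\gamma}n}.
\end{equation}

Next put $\delta=2e^{-T}$. For large $T$, the ball $B_T(p)$ contains the set $\{x>e^\epsilon\delta\}$. Indeed, at points of this set near $M$ we have $2e^{-t}=\omega x>\delta$, and the other points lie in a fixed compact subset of $X$. The normal form of $g_+$ gives, as $T\to\infty$,
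$$
V(\{x>e^\epsilon\delta\},g_+)=\big(1+o(1)\big)\frac{V(M,\hat g)}{ne^{n\epsilon}\delta^n},\qquad
V(B_T(0),g_{\mathbb H})=\big(1+o(1)\big)\frac{|\mathbb S^n|}{n\delta^n}.
$$
Consequently
\begin{equation}\label{eq.V}
V(M,\hat g)\leq e^{n\epsilon}\mathcal A\,|\mathbb S^n| .
\end{equation}
Combining \eqref{eq.Y}, \eqref{eq.V} and \eqref{eq.sphere}, we get
$$
Y_{2\gamma}(M,[\hat g])\leq e^{4\gamma\epsilon}\mathcal A^{\frac{2\gamma}n}\,Y_{2\gamma}(\mathbb S^n,[g_{\mathbb S}]).
$$
Neither $Y_{2\gamma}(M,[\hat g])$ nor $\mathcal A$ depends on the representative. Letting $\epsilon\to0$ proves \eqref{eq.goal}, and Theorem \ref{thm.main} follows from \eqref{eq.BG}. \qed

\section{The Classical Yamabe Constant}\label{sec.6}

Theorem \ref{thm.point} also implies Theorem \ref{thm.LQS} in our smooth setting. Let $n\geq3$, and choose $\hat g$ as in \eqref{eq.choice}; this choice does not involve $\gamma$. Let $f>0$ be a first eigenfunction of the conformal Laplacian $P_2^{\hat g}$, with eigenvalue $\mu$. By \cite{GZ}, $P^{\hat g}_{2\gamma}f\to P^{\hat g}_2f$ uniformly as $\gamma\to1$. Hence Theorem \ref{thm.point} gives $\mu\leq e^{2\epsilon}\Lambda_1$, where $\Lambda_1=\frac{n(n-2)}4$. H\"older's inequality now yields \eqref{eq.Y} with $\gamma=1$, and the rest of Section \ref{sec.final} applies unchanged.

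\end{document}
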